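\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\hR}{{\widehat R}}
\newcommand{\wc}{{\mathsf c}}
\newcommand{\we}{{\mathsf e}}
\newcommand{\wx}{{\mathsf x}}
\newcommand{\wy}{{\mathsf y}}
\newcommand{\wz}{{\mathsf z}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
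\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Necessary and sufficient conditions for \\ polynomial decay of correlations for flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterise polynomial mixing for suspension flows over hyperbolic Gibbs-Markov maps. Correlations of smooth enough observables decay at rate $O(t^{-(\beta-1)})$ if and only if the roof function has tails $O(t^{-\beta})$ and an exponent $\kappa$, defined by the periods of closed orbits, is finite. The critical smoothness in the flow direction is $\kappa(\beta-1)$. The upper bounds apply to nonuniformly hyperbolic flows without condition~(H) of B\'alint, Butterley and Melbourne, and for almost every time change they hold for all H\"older observables.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a flow $T_t$ preserving a probability measure $\mu_\Lambda$ on a space $\Lambda$, the correlation function of two square-integrable observables $v,w$ is
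\[
\rho_{v,w}(t)=\int_\Lambda v\;w\circ T_t\,d\mu_\Lambda-\int_\Lambda v\,d\mu_\Lambda\int_\Lambda w\,d\mu_\Lambda .
\]
We ask for which flows $\rho_{v,w}$ decays at a given polynomial rate, and how regular $v$ and $w$ have to be.

Even a uniformly hyperbolic flow can mix arbitrarily slowly~\cite{Pollicott85}. Exponential mixing for H\"older observables has been proved under various geometric hypotheses, see for example~\cite{BDL18,Dolgopyat98a,Liverani04,TZ23}. Without such hypotheses, the basic result is that of Dolgopyat~\cite{Dolgopyat98b}. He gave necessary and sufficient conditions for superpolynomial mixing of suspensions over subshifts of finite type, for observables that are very smooth along the flow. Melbourne~\cite{M07,M09,M18} extended the sufficient conditions to suspensions over Young towers~\cite{Young98,Young99}. Precise asymptotics for certain semiflows were found by Melbourne and Terhesiu~\cite{MT17}.

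For polynomially mixing flows, the best general result that we know of is due to B\'alint, Butterley and Melbourne~\cite{BBM}. They consider suspensions over a hyperbolic Gibbs-Markov map $F:Y\to Y$, with a roof function $\varphi$ such that $\mu(\varphi>t)=O(t^{-\beta})$, $\beta>1$. They obtain $\rho_{v,w}(t)=O(t^{-(\beta-1)})$ under three further assumptions:
\begin{itemize}
\item[(i)] condition~(H), by which $\varphi$ is cohomologous, via a bounded H\"older function, to a roof function that is constant on stable leaves;
\item[(ii)] absence of approximate eigenfunctions;
\item[(iii)] $w$ has $m$ derivatives along the flow, for some unspecified $m$.
\end{itemize}

In this paper we remove~(i), replace~(ii) by a necessary and sufficient condition, and determine the smoothness needed in~(iii). To each suspension we attach a \emph{resonance exponent} $\kappa\in[0,\infty]$. It measures how close the characteristic function of the period of a random closed orbit comes to $1$ at high frequencies. The results are as follows.
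\begin{itemize}
\item The rate $O(t^{-(\beta-1)})$ holds for all sufficiently smooth observables if and only if $\mu(\varphi>t)=O(t^{-\beta})$ and $\kappa<\infty$ (Corollary~\ref{cor:iff}).
\item Let $v,w$ be H\"older transverse to the flow, with $r_1,r_2\ge0$ derivatives along it. The rate holds when $r_1+r_2>\kappa(\beta-1)$, and fails for some such $v,w$ when $r_1+r_2<\kappa(\beta-1)$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\item Absence of approximate eigenfunctions implies $\kappa<\infty$, but not conversely (Theorem~\ref{thm:criteria} and Example~\ref{ex:all}). In particular, our results contain~\cite[Theorems~3.1, 3.2 and~6.4]{BBM}.
\item In every $k$-dimensional linear family of roof functions with independent periods, $\kappa\le 2/(k-1)$ almost everywhere (Theorem~\ref{thm:family}). As a consequence, almost every time change of a nonuniformly hyperbolic flow mixes at rate $O(t^{-(\beta-1)})$ for \emph{all} H\"older observables (Theorem~\ref{thm:time}).
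\end{itemize}

Part~I deals with suspensions and Part~II with flows on an ambient space.

\begin{rmk}
The proof does not quotient out stable leaves, which is why~(H) is not needed. For each $t$, we approximate the flow by a Markov renewal process whose states are words of length about $(\log t)^3$. The twisted transition operator of this process is then estimated directly on $L^2$.

Several ingredients come from earlier work. Truncating the roof function at a height $N$ proportional to $t$, and moving the contour to $\Re s\approx-N^{-1}\log N$, is the method of~\cite{M09}. Markov approximations of hyperbolic flows were used by Chernov~\cite{Chernov98}. The link between slow mixing, approximate eigenfunctions and periods is due to Dolgopyat~\cite{Dolgopyat98b}, and Lemma~\ref{lem:livsic} is an $L^2$ variant of the Liv\v{s}ic construction. When the successive values of the roof function are independent, $\kappa<\infty$ reduces to the weak Diophantine condition of renewal theory~\cite{Boyer,Carlsson83}. Theorem~\ref{thm:family} is modelled on the upper bound in the Jarn\'{\i}k-Besicovitch theorem.
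\end{rmk}

\begin{rmk}
We do not decide the borderline case $r_1+r_2=\kappa(\beta-1)$. The lower bounds are proved for observables on the suspension, which is the setting of~\cite[Part~I]{BBM}; we do not claim that these observables descend to an ambient manifold.
\end{rmk}

\paragraph{Notation}
Both $A\ll B$ and $A=O(B)$ mean that $|A|\le CB$ for a constant $C$, and $A\asymp B$ means $A\ll B\ll A$. We write $x\wedge x'=\min\{x,x'\}$, and $|\cdot|_p$ is the $L^p$ norm. The constant $\theta\in(0,1)$ is increased finitely many times in Section~\ref{sec:setup} and is fixed afterwards.

\part{Mixing rates for Gibbs-Markov suspensions}

Section~\ref{sec:setup} describes the setting and Section~\ref{sec:results} states the results. Section~\ref{sec:periodic} relates periods to approximate eigenfunctions. The upper and lower bounds on correlations are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and the estimates for $\kappa$ in Section~\ref{sec:kappa}.

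\section{Gibbs-Markov suspensions}
\label{sec:setup}

\subsection{The setting}

Let $F$ be a measure-preserving transformation of a standard Borel probability space $(Y,\mu)$. Let $\{Y_j:j\in\bA\}$ be an at most countable partition into sets of positive measure. The \emph{itinerary} of $y$ is the sequence $\omega\in\bA^\N$ with $F^ny\in Y_{\omega_n}$. The separation time $s(y,y')$ is the least $n\ge0$ at which the itineraries of $y$ and $y'$ differ. Let $d$ be a bounded metric on $Y$. We assume the following, for some $\theta\in(0,1)$.
\begin{itemize}
\item[(F1)] The itineraries form a full branch Gibbs-Markov system. That is, the conditional probability of $\omega_0$ given $\omega_1,\omega_2,\dots$ is $g(\omega)$, where $g:\bA^\N\to(0,1]$ satisfies $|\log g(\omega)-\log g(\omega')|\ll\theta^n$ whenever $\omega,\omega'$ agree in the first $n\ge1$ places.
\item[(F2)] $d(F^ny,F^ny')\ll\theta^n$ whenever $s(y,y')>2n$.
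\item[(F3)] $F$ is Lipschitz, and $d(y,y')\ge1$ whenever $s(y,y')=0$.
\end{itemize}
These conditions persist when $d$ is replaced by $d^\eta$, $\eta\in(0,1]$.

Given an integrable function $\varphi:Y\to\R^+$, let $Y^\varphi=\{(y,u):0\le u<\varphi(y)\}$, with probability measure $\mu^\varphi=(\mu\times{\rm Lebesgue})/|\varphi|_1$. The suspension flow $F_t$ increases $u$ at unit speed and jumps from $(y,\varphi(y))$ to $(Fy,0)$.

\begin{defn}
We call $F_t$ a \emph{Gibbs-Markov suspension} if $\inf\varphi>0$ and
\begin{equation}\label{eq:R}
\varphi(y')\ll\varphi(y),\qquad |\varphi(y)-\varphi(y')|\wedge1\ll\varphi(y)\,d(y,y')
\end{equation}
for all $y,y'\in Y_j$, $j\in\bA$.
\end{defn}

\begin{rmk}\label{rmk:BBM}
The maps in~\cite[Section~3]{BBM} satisfy~(F1). By~\cite[(3.1) and~(3.2)]{BBM}, they also satisfy $d(F^ny,F^ny')\ll\gamma^n+\gamma^{s(y,y')-n}$ for some $\gamma\in(0,1)$. Hence (F2) and~(F3) hold for the metric
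\[
d_*(y,y')=\gamma^{s(y,y')}+\sum_{n\ge0}2^{-n}d(F^ny,F^ny').
\]
By~\cite[Corollary~6.2]{BBM}, every Gibbs-Markov flow in the sense of that paper satisfies~\eqref{eq:R} for $d_*$. So it is a Gibbs-Markov suspension.
\end{rmk}

\subsection{The symbolic model}

Let $\sigma$ be the shift on $\Sigma=\bA^\Z$. Let $\nu$ be the $\sigma$-invariant measure whose nonnegative coordinates are distributed like the itinerary, and write $\E$ for integration against $\nu$. For a word $\wx$ of length $|\wx|$, let $[\wx]$ be the corresponding cylinder starting at position $0$, and let $\wx^\infty\in[\wx]$ be the periodic sequence that repeats $\wx$. Put $g_n=\prod_{j<n}g\circ\sigma^j$.

We use two standard consequences of~(F1), namely bounded distortion and the spectral gap of the transfer operator~\cite{AD01}. Uniformly in the words $\wx,\wy,\wz$ and in $\omega\in\bA^\N$,
\begin{gather}
\frac{\nu[\wx\wy\wz]}{\nu[\wy\wz]}=e^{O(\theta^{|\wy|})}\,\frac{\nu[\wx\wy]}{\nu[\wy]},\label{eq:dist}\\
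\sum_{|\wy|=n}g_{|\wx|+n}(\wx\wy\omega)=(1+O(\theta^n))\,\nu[\wx].\label{eq:gap}
\end{gather}
Taking $\wy$ empty in~\eqref{eq:dist} gives $\nu[\wx\wz]\asymp\nu[\wx]\nu[\wz]$, which we call \emph{quasi-independence}. By~\eqref{eq:gap}, functions $f,f'$ of two sets of coordinates separated by a gap of length $n$ have covariance $O(\theta^n|f|_1|f'|_1)$.

By~(F2), a two-sided orbit of $F$ is determined by its two-sided itinerary. So the natural extension of $F$ is identified with an invariant set $\Sigma_0\subset\Sigma$ of full measure. The projection $\Pi:\Sigma_0\to Y$ satisfies $d(\Pi\omega,\Pi\omega')\ll\theta^m$ when $\omega,\omega'$ agree on $[-m,m]$. We lift $\varphi$ and all observables by $\Pi$ without changing notation. Correlation functions are unchanged, and the flow on $\Sigma^\varphi$ is invertible and ergodic.

By~\eqref{eq:R}, $\varphi$ extends continuously to $\Sigma$. Write $\varphi_n=\sum_{j<n}\varphi\circ\sigma^j$, and define the \emph{period} of a word by
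\[
\cL(\wx)=\varphi_{|\wx|}(\wx^\infty).
\]
If a periodic point of $F$ has itinerary $\wx^\infty$, then $\cL(\wx)$ is its period for the flow.

Let $\ell(j)=\sup_{Y_j}\varphi$. We regard $\ell$ as a function of $\omega_0$, so that $\ell\asymp\varphi$, and we write $\ell(\wx)$ for the sum of $\ell$ over the letters of $\wx$. For each word $\we$ of length $2m+1$, fix $\omega^\we\in\Sigma_0$ that equals $\we$ on $[-m,m]$. Define
\[
\varphi^{(m)}(\omega)=\varphi(\omega^\we),\qquad \we=\omega_{-m}\cdots\omega_m,
\]
and let $\cL^{(m)}$ denote the periods of $\varphi^{(m)}$. Then
\begin{equation}\label{eq:approx}
|\varphi-\varphi^{(m)}|\wedge1\ll\theta^m\ell,\qquad
|\cL(\wx)-\cL^{(m)}(\wx)|\wedge1\ll\theta^m\ell(\wx).
\end{equation}

\subsection{Random closed orbits}

Let $\nu_n$ be the probability measure on $\{\wx^\infty:|\wx|=n\}$ with weights proportional to $g_n(\wx^\infty)$. Write $\E_n$ for integration against $\nu_n$.

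\begin{prop}\label{prop:nun}
The measure $\nu_n$ is $\sigma$-invariant, and $\nu_n\{\wx^\infty\}\asymp\nu[\wx]$. If $f$ depends on at most $n-m$ consecutive coordinates, then $|\E_nf-\E f|\ll\theta^m|f|_\infty$.
\end{prop}

\begin{proof}
The first statement is clear, and the second follows from bounded distortion. For the third, fix $\wx$ of length $n-m$. Write the words of length $n$ that begin with $\wx$ as $\wx\wy\wc$, where $|\wy|=[m/2]$. Choose $\omega\in[\wx\wy]$ independent of $\wc$. Then $g_n((\wx\wy\wc)^\infty)=e^{O(\theta^{m/2})}g_n(\wx\wy\wc\,\omega)$. Summing over $\wc$ by~\eqref{eq:gap}, and then over $\wy$, gives $(1+O(\theta^{m/2}))\nu[\wx]$. Now normalise, and replace $\theta$ by $\theta^{1/2}$.
\end{proof}

For $b\ge1$ we have $|e^{ibx}-1|\le2b(|x|\wedge1)$. Hence~\eqref{eq:approx} gives
\begin{equation}\label{eq:approxb}
\E|e^{ib\varphi}-e^{ib\varphi^{(m)}}|\ll b\theta^m,\qquad
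\E_k|e^{ib\varphi_k}-e^{ib\varphi^{(m)}_k}|\ll kb\theta^m .
\end{equation}

\section{Statement of the results}
\label{sec:results}

Throughout the rest of Part~I, $F_t$ is a Gibbs-Markov suspension.

\subsection{Mixing rates}

\begin{defn}
Let
\[
\delta_n(b)=\max_{n\le k\le2n}\big|1-\E_ke^{ib\varphi_k}\big|,\qquad n(b)=\lceil(\log b)^2\rceil,\qquad \delta(b)=\delta_{n(b)}(b).
\]
The \emph{resonance exponent} of the flow is
\[
\kappa=\limsup_{b\to\infty}\frac{\log(1/\delta(b))}{\log b}\in[0,\infty].
\]
\end{defn}

For $\eta\in(0,1]$ and bounded measurable $v:Y^\varphi\to\R$, put
\[
\|v\|_\eta=|v|_\infty+\sup\frac{|v(y,u)-v(y',u)|}{\varphi(y)\,d(y,y')^\eta}.
\]
The supremum is over $y\ne y'$ in a common partition element and $u<\varphi(y)\wedge\varphi(y')$. Let $U_hv=v\circ F_h$, and for $r\ge0$ put
\[
\|v\|_{\eta,r}=\|v\|_\eta+\sup_{h>0}h^{-r}\big|(U_h-I)^{[r]+1}v\big|_2 .
\]
Let $\cH^{\eta,r}$ be the Banach space on which this norm is finite. The second term is finite if $v$ is $C^r$ along orbits with uniform bounds, and it imposes no condition when $r=0$. In the situation of Remark~\ref{rmk:BBM}, the spaces $\cH_\gamma$ and $\cH_{\gamma,0,m}$ of~\cite{BBM} embed in $\cH^{1,0}$ and $\cH^{1,m}$.

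\begin{thm}\label{thm:upper}
Suppose that $\varphi\in L^p$ for some $p>1$ and that $\kappa<\infty$. Let $\eta\in(0,1]$, $q>0$ and $r_1,r_2\ge0$, with $r_1+r_2>\kappa q$. Then there are constants $c,C>0$ such that
\[
|\rho_{v,w}(t)|\le C\|v\|_{\eta,r_1}\|w\|_{\eta,r_2}\Big(t^{-q}+\int_{\{\varphi>ct\}}\varphi\,d\mu\Big)
\]
for all $v\in\cH^{\eta,r_1}$, $w\in\cH^{\eta,r_2}$, $t\ge1$.
\end{thm}

\begin{thm}\label{thm:lower}
There is a constant $K$, depending only on $(Y,d,\mu,F)$, with the following property. Let $\eta\in(0,1]$, $q>0$, $r_1,r_2\ge0$, and suppose that $\rho_{v,w}(t)=O(t^{-q})$ for every $v\in\cH^{\eta,r_1}$ and $w\in\cH^{\eta,r_2}$. Then
\[
\mu(\varphi>t)=O(t^{-(q+1)})\qquad\text{and}\qquad \kappa q\le r_1+r_2+K\eta .
\]
\end{thm}

These two theorems immediately give the following.

\begin{cor}\label{cor:iff}
Let $\beta>1$. The following are equivalent.
\begin{itemize}
\item[(i)] For some $m\ge1$, $\rho_{v,w}(t)=O(t^{-(\beta-1)})$ for all $v\in\cH^{1,0}$, $w\in\cH^{1,m}$.
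\item[(ii)] $\mu(\varphi>t)=O(t^{-\beta})$ and $\kappa<\infty$.
\end{itemize}
Suppose that these hold. If $r_1+r_2>\kappa(\beta-1)$, then the rate $O(t^{-(\beta-1)})$ holds on $\cH^{\eta,r_1}\times\cH^{\eta,r_2}$ for every $\eta$. If $r_1+r_2<\kappa(\beta-1)$, then for every sufficiently small $\eta$ it fails for some pair in $\cH^{\eta,r_1}\times\cH^{\eta,r_2}$.
\end{cor}

Letting $\beta$ vary, we see that the flow is rapid mixing if and only if $\kappa<\infty$ and $\varphi\in L^p$ for all $p<\infty$.

\subsection{Estimates for the resonance exponent}

For $\omega,\omega'\in\Sigma$, let $\langle\omega,\omega'\rangle$ have the negative coordinates of $\omega$ and the nonnegative coordinates of $\omega'$. The \emph{temporal distance function} is
\[
D(\omega,\omega')=\sum_{j\in\Z}\big\{\varphi(\sigma^j\omega)-\varphi(\sigma^j\langle\omega,\omega'\rangle)-\varphi(\sigma^j\langle\omega',\omega\rangle)+\varphi(\sigma^j\omega')\big\}.
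\]
If $D_j$ is the $j$th term, then $|D_j|\wedge1\ll\theta^{|j|}(\ell(\omega_j)+\ell(\omega'_j))$. So the series converges $\nu\times\nu$-almost everywhere.

\begin{thm}\label{thm:criteria}
Each of the following conditions implies that $\kappa<\infty$.
\begin{itemize}
\item[(a)] There are two words whose periods have Diophantine ratio.
\item[(b)] There are a letter $j$, words $\wx_N$ of length $N$ in a finite subalphabet, and constants $\cL_*\in\R$, $\gamma\in(0,1)$, such that
$|\cL(\wx_N)-N\cL(j)-\cL_*|\asymp\gamma^N$
along an infinite sequence of $N$ with bounded gaps.
\item[(c)] $F_t$ is a Gibbs-Markov flow in the sense of~\cite{BBM}, and absence of approximate eigenfunctions holds.
\item[(d)] For some $d_0\in(0,1]$, the distribution of $D$ is not carried by any set of Hausdorff dimension less than $d_0$.
\end{itemize}
In case~(d), $\kappa\le2(1-d_0)/d_0$. In particular, $\kappa=0$ if the distribution of $D$ is not singular with respect to Lebesgue measure.
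\end{thm}

Condition~(a) is Dolgopyat's two-orbit condition~\cite{Dolgopyat98b}; three orbits are needed in~\cite[Proposition~6.6]{BBM}. Condition~(b) holds for periodic points with good asymptotics~\cite{FMT07}, since the cosine in~\cite[Proposition~6.7]{BBM} has modulus at least $\frac12$ along a sequence with bounded gaps. Condition~(d) is a quantitative counterpart of~\cite[Lemma~8.9]{BBM}.

Call $\psi:Y\to\R$ \emph{admissible} if $|\psi|\ll\varphi$ and $|\psi(y)-\psi(y')|\wedge1\ll\varphi(y)d(y,y')$ on partition elements. Admissible functions form a vector space. Their periods $\cL_\psi$ and exponents $\kappa(\psi)$ are defined as for $\varphi$. A space $V$ of admissible functions is \emph{nondegenerate} if no nonzero element has all its periods equal to zero.

\begin{thm}\label{thm:family}
Let $V$ be nondegenerate of dimension $k\ge2$, and let $\alpha>0$. Then $\{\psi\in V:\kappa(\psi)>\alpha\}$ is contained in a cone of Hausdorff dimension at most $1+2k/(2+\alpha)$. Moreover, for every admissible $\psi_0$,
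\[
\kappa(\psi_0+\psi)\le\frac2{k-1}\quad\text{for Lebesgue almost every $\psi\in V$.}
\]
\end{thm}

\begin{example}\label{ex:all}
Let $F$ be the shift on $Y=\{1,2,\dots\}^\Z$, with $d(\omega,\omega')=2^{-\min\{|n|:\,\omega_n\ne\omega'_n\}}$. Let $\mu$ be Bernoulli, with $\mu(\omega_0=1)=\frac12$ and $\mu(\omega_0=j)\asymp j^{-(\beta+1)}$.

\smallskip\noindent
(a) \emph{Smoothness cannot be dropped from~\cite{BBM}.} Let $\beta>2$ and $\varphi=\omega_0+x1_{\{\omega_0=1\}}$, where $x>0$ is irrational. Let $\eps_k$ be the signed distance from $kx$ to the nearest integer. We claim that
\[
\kappa=2\limsup_{k\to\infty}\frac{\log(1/|\eps_k|)}{\log k}.
\]
Indeed, $\E_ne^{ib\varphi_n}=\lambda(b)^n$ where $\lambda(b)=\E e^{ib\varphi}$, so $|1-\lambda(b)|\ll\delta(b)\le2n(b)|1-\lambda(b)|$. The letters $1,2,3$ give $1-\Re\lambda(b)\gg\eps_k^2$, where $k$ is the integer nearest to $b/2\pi$. On the other hand, for $b=2\pi k-\pi\eps_k/|\varphi|_1$ the variable $b\varphi$ is congruent mod $2\pi$ to one with mean zero and variance $O(\eps_k^2)$. Hence $|1-\lambda(b)|\ll\eps_k^2$, proving the claim.

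Thus $\kappa$ takes every value in $[2,\infty]$ as $x$ varies. When $x$ is Diophantine, the hypotheses of~\cite[Theorem~3.2]{BBM} hold by~\cite[Proposition~6.6]{BBM}. So the number $m$ in that theorem cannot be bounded in terms of $\beta$.

\smallskip\noindent
(b) \emph{Approximate eigenfunctions are not an obstruction.} Let $\varphi=\omega_0+x$ with $x>0$ Diophantine. Then $e^{ib\varphi}$ is constant for $b\in2\pi\Z$, so every finite subsystem has approximate eigenfunctions in the sense of~\cite[Definition~2.3]{BBM}. Yet $\kappa<\infty$ by Theorem~\ref{thm:criteria}(a).

\smallskip\noindent
(c) \emph{Condition~(H) can fail.} Let $\varphi=\omega_0(1+X)$, where $X=\sum_{n\ge1}2^{-n}1_{\{\omega_{-n}=1\}}$. The oscillation of $\varphi$ on stable leaves is unbounded, which is incompatible with~(H). Here $D=(X(\omega)-X(\omega'))\sum_{j\ge0}2^{-j}(\omega_j-\omega'_j)$, and $X$ is uniform on $[0,1]$. So the distribution of $D$ is not singular, and $\kappa=0$. The rate $O(t^{-(\beta-1)})$ therefore holds whenever $r_1+r_2>0$.
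\end{example}

\section{Periodic data and approximate eigenfunctions}
\label{sec:periodic}

In this section we pass back and forth between $\delta_n(b)$ and approximate solutions of the equation $\zeta\circ\sigma=e^{ib\varphi}\zeta$. The distance from $1$ of a random variable $z$ with values in the unit circle $\bS^1$ is measured by $|1-\E z|$. Note that $\E|z-1|^2\le2|1-\E z|$.

\begin{prop}\label{prop:prod}
(a) For random variables $z_1,\dots,z_k$ with values in $\bS^1$, on any probability space,
\[
\textstyle|1-\E\prod_jz_j|\le k\sum_j|1-\E z_j| .
\]
(b) Let $z:\Sigma\to\bS^1$ depend on at most $k-m$ consecutive coordinates, and let $Z=\prod_{j<k}z\circ\sigma^j$. Then
\[
|1-\E_kZ|\ll k^2(|1-\E z|+\theta^m),\qquad
|1-\E z|\ll|1-\E_kZ|+k(\E|z-1|^2+\theta^m).
\]
\end{prop}

\begin{proof}
Telescoping twice,
\[
\Big|\prod_jz_j-1-\sum_j(z_j-1)\Big|\le\sum_{j<j'}|z_j-1||z_{j'}-1|\le\frac{k-1}2\sum_j|z_j-1|^2 .
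\]
Taking expectations gives~(a). For~(b), apply the same inequality to $z_j=z\circ\sigma^j$ under $\nu_k$, and use Proposition~\ref{prop:nun}.
\end{proof}

Fix $m\ge1$. For a word $\wx$, let $S(\wx)$ be the sum of $\varphi^{(m)}$ over all subwords of $\wx$ of length $2m+1$. Directly from the definitions,
\begin{equation}\label{eq:S}
\begin{aligned}
S(\wx\wy\wz)&=S(\wx\wy)+S(\wy\wz)&&\text{if $|\wy|=2m$,}\\
\cL^{(m)}(\wx)&=S(\wx\wx')&&\text{if $\wx'$ is the first $2m$ letters of $\wx^\infty$.}
\end{aligned}
\end{equation}
By Proposition~\ref{prop:nun} and~\eqref{eq:approxb}, for $b\ge1$ and $n\le k\le2n$,
\begin{equation}\label{eq:L2}
\sum_{|\wx|=k}\nu[\wx]\,|e^{ib\cL^{(m)}(\wx)}-1|^2\ll\delta_n(b)+nb\theta^m .
\end{equation}

\begin{lemma}\label{lem:livsic}
Let $b\ge1$ and $n>3m$. There is a function $\zeta:\Sigma\to\bS^1$ of $\omega_{-m},\dots,\omega_{m-1}$ such that $z=e^{ib\varphi^{(m)}}\zeta\,\overline{\zeta\circ\sigma}$ satisfies
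\[
|1-\E z|\ll n^2(\delta_n(b)+b\theta^m).
\]
\end{lemma}

\begin{proof}
Let $\we=\omega_{-m}\cdots\omega_m$. Let $\we^-$ and $\we^+$ be $\we$ with its last and first letter removed, respectively. For a word $\wc$ of length $n$, put $\zeta_\wc=e^{ibS(\wc\we^-)}$, and let $z_\wc$ be the corresponding function $z$. By~\eqref{eq:S},
\[
\cL^{(m)}(\wc\we)-\cL^{(m)}(\wc\we^+)=S(\wc\we^-)+\varphi^{(m)}(\omega)-S(\wc\we^+).
\]
Hence $|z_\wc-1|=|e^{ib\cL^{(m)}(\wc\we)}-e^{ib\cL^{(m)}(\wc\we^+)}|$. Quasi-independence and~\eqref{eq:L2} give
\[
\textstyle\sum_\wc\nu[\wc]\,\E|z_\wc-1|^2\ll\delta_n(b)+nb\theta^m .
\]
Choose $\wc$ for which $\E|z_\wc-1|^2$ satisfies this bound. On $n$-periodic points, $\prod_{j<n}z_\wc\circ\sigma^j=e^{ib\varphi_n^{(m)}}$. Now apply the second estimate in Proposition~\ref{prop:prod}(b), together with~\eqref{eq:approxb}.
\end{proof}

\begin{cor}\label{cor:unif}
Let $\alpha>\kappa$. Then $\delta_n(b)\gg n^{-(6+\alpha)}b^{-\alpha}$ for all large $n$ and all $1\le b\le e^{\sqrt n}$.
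\end{cor}

\begin{proof}
Let $b'=nb$ and $n'=n(b')$, so $n'\le2n$ for large $n$. Take $z$ from Lemma~\ref{lem:livsic} with $m=[n'/8]$. On $k$-periodic points, $\prod_{j<k}z^n\circ\sigma^j=e^{ib'\varphi_k^{(m)}}$. We apply Proposition~\ref{prop:prod} to $z^n$ for $n'\le k\le2n'$, and use~\eqref{eq:approxb}, to get
\[
\delta(b')\ll n^6(\delta_n(b)+b\theta^m).
\]
For large $n$ we have $\delta(b')\ge(b')^{-\alpha}$. Since $m\sim\frac18(\log b')^2$, we also have $n^6b\theta^m=o((b')^{-\alpha})$. The result follows.
\end{proof}

The last lemma of this section extracts individual periods. For admissible $\psi$, write $\delta_n[\psi]=\max_{n\le k\le2n}|1-\E_ke^{i\psi_k}|$, so that $\delta_n(b)=\delta_n[b\varphi]$.

\begin{lemma}\label{lem:insert}
Let $V$ be a finite-dimensional normed space of admissible functions, and let $\bA_0\subset\bA$ be finite. There is a constant $C$ such that, if $4m\le n$ and $Cn\theta^m<1$, then
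\[
|e^{i\cL_\psi(\wx)}-1|\le C^m\delta_n[\psi]^{1/2}+C\|\psi\|n\theta^m
\]
for all $\psi\in V$ and all words $\wx$ in $\bA_0$ of length at most $m$.
\end{lemma}

\begin{proof}
Let $\wy$ be a power of $\wx$ with $2m\le|\wy|\le3m$. By quasi-independence, $\nu[\wy]$ and $\nu[\wx\wy]$ are at least $C_1^{-m}$ for some constant $C_1$. Choose a word $\wc$ of length $n$ at random, with probability $\nu[\wc]$. By Proposition~\ref{prop:nun}, the variables $|e^{i\cL_\psi(\wy\wc)}-1|^2$ and $|e^{i\cL_\psi(\wx\wy\wc)}-1|^2$ have mean $O(C_1^m\delta_n[\psi])$. Also $\ell(\wc)$ has mean $O(n)$. By Markov's inequality, some $\wc$ satisfies all three bounds.

By~\eqref{eq:S}, $\cL_\psi^{(m)}(\wx\wy\wc)=\cL^{(m)}_\psi(\wx)+\cL^{(m)}_\psi(\wy\wc)$. Consider the error
\[
\cL_\psi(\wx\wy\wc)-\cL_\psi(\wx)-\cL_\psi(\wy\wc).
\]
For $\psi$ in a fixed basis of $V$, it is $O(n\theta^m)$ by~\eqref{eq:approx}, provided $n\theta^m$ is small. By linearity it is $O(\|\psi\|n\theta^m)$ for all $\psi\in V$. This proves the lemma.
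\end{proof}

\section{Upper bounds}
\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We work on $\Sigma^\varphi$, so that $\rho=\rho_{v,w}$ is defined on all of $\R$. Let
\[
H(N)=\int_{\{\ell>N\}}\ell\,d\nu,\qquad G_B(x)=(2\pi)^{-1/2}Be^{-B^2x^2/2}.
\]
The main estimate concerns the convolution $\rho\star G_B$, and needs no regularity along the flow.

\begin{lemma}\label{lem:main}
Let $\alpha>\kappa$ and $q>0$. There exists $c>0$ such that
\[
|(\rho\star G_B)(t)|\ll\|v\|_\eta\|w\|_\eta\,(t^{-q}+H(ct))
\]
for all large $t$ and all $B\in[1,t^{1/\alpha}]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $r=r_1+r_2$, $k_1=[r_1]+1$, $k_2=[r_2]+1$ and $k=k_1+k_2$. The operators $U_h$ are unitary on $L^2(\Sigma^\varphi)$, so for $h\in\R$,
\begin{align*}
\Big|\sum_{j=0}^k(-1)^j\binom kj\rho(t+jh)\Big|
&=\big|\big\langle(U_{-h}-I)^{k_1}v,\,U_t(U_h-I)^{k_2}w\big\rangle\big|\\
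&\le|h|^r\|v\|_{\eta,r_1}\|w\|_{\eta,r_2}.
\end{align*}
Integrating against $G_B(h)\,dh$ gives
\[
|\rho(t)|\ll\sum_{j=1}^k|(\rho\star G_{B/j})(t)|+B^{-r}\|v\|_{\eta,r_1}\|w\|_{\eta,r_2}.
\]
Take $\alpha=r/q>\kappa$ and $B=t^{1/\alpha}$, so that $B^{-r}=t^{-q}$. The theorem follows from Lemma~\ref{lem:main}, since $\ell\asymp\varphi$.
\end{proof}

It remains to prove Lemma~\ref{lem:main}. Assume that $\|v\|_\eta,\|w\|_\eta\le1$. Choose $\eps\in(0,1]$ with $\varphi\in L^{1+3\eps}$, and set
\[
c=\frac{\eps}{q+4+1/\alpha},\quad N=ct,\quad a=\frac{\eps\log N}{N},\quad m=\lceil(\log t)^3\rceil,\quad M=2m.
\]
A quantity is \emph{negligible} if it is $O(t^{-A})$ for every $A$. For example, $\theta^{\eta m}$ times any power of $t$ is negligible.

\subsection{Truncation and Markov approximation}
\label{sec:markov}

We modify the flow in three steps, keeping track of $(\rho\star G_B)(t)$. Let
\[
\Psi(t')=\max\{G_B(t-t')-G_B(t),0\}.
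\]
This function is supported in $[0,2t]$, has Lipschitz constant at most $B^2$, and differs negligibly from $G_B(t-\cdot)$ in $L^1(\R)$. So it suffices to keep track of $\int\Psi\rho\,dt'$.

\paragraph{Truncation}
On $\{\ell>N\}$, replace $\varphi$ by the constant $\inf\varphi$, and replace $v,w$ by $0$. Call the results $\varphi^\circ,v^\circ,w^\circ$. An orbit segment of length at most $2t$ starting over $\omega$ lies over $\omega,\dots,\sigma^J\omega$, where $J=O(t)$. It is unaffected unless $\ell(\omega_j)>N$ for some $0\le j\le J$. By quasi-independence, the integral of $\varphi$ over this set of $\omega$ is
\[
O(H(N)+t\nu(\ell>N))=O(H(N)).
\]
The normalising constant and the means of the observables also change by $O(H(N))$. Hence $\rho$ changes by $O(H(N))$, uniformly on $[0,2t]$.

\paragraph{Finite range}
Extend the observables by zero to all $u\in\R$. Let $\varphi'(\omega)=\varphi^\circ(\omega^\we)$ and $v'(\omega,u)=v^\circ(\omega^\we,u)$, where $\we=\omega_{-m}\cdots\omega_m$. Define $w'$ in the same way. Then
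\[
|\varphi'-\varphi^\circ|\ll N\theta^m,\qquad \int_\R|v'(\omega,u)-v^\circ(\omega,u)|\,du\ll N^2\theta^{\eta m},
\]
and similarly for $w$. For any suspension over $\sigma$,
\begin{multline*}
\int\Psi(t')\int v\;w\circ F_{t'}\,d\nu^\varphi\,dt'\\
=\frac1{|\varphi|_1}\sum_{n\ge0}\E\iint v(\omega,u)\,w(\sigma^n\omega,u')\,\Psi(\varphi_n(\omega)+u'-u)\,du\,du'.
\end{multline*}
Only $O(t)$ terms are nonzero. Hence passing from $\varphi^\circ,v^\circ,w^\circ$ to $\varphi',v',w'$ changes $\int\Psi\rho\,dt'$ negligibly.

\paragraph{Markov chain}
The suspension over $\sigma^M$ with roof function $\Phi=\sum_{j<M}\varphi'\circ\sigma^j$ is a measure-preserving extension of the suspension over $\sigma$ with roof function $\varphi'$. Let $V,W$ be the lifts of $v',w'$. Group the coordinates into blocks
\[
\xi_n=\omega_{nM-m}\cdots\omega_{nM+m-1}\in\Xi=\bA^M .
\]
Then $\Phi$ depends only on $(\xi_0,\xi_1)$, and $V,W$ depend only on $(\xi_0,\xi_1,u)$. Put
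\[
p(\xi)=\nu[\xi],\qquad \Gamma(\xi,\xi')=\frac{\nu[\xi\xi']}{\nu[\xi]\nu[\xi']}\asymp1 .
\]
We replace $\nu$ by the stationary Markov chain with transition probabilities $\Gamma(\xi,\xi')p(\xi')$. The law of $(\xi_0,\xi_1)$ is unchanged. By~\eqref{eq:dist}, the probability of $(\xi_0,\dots,\xi_n)$ changes by a factor $e^{O(n\theta^M)}$. Only $O(t)$ blocks matter up to time $2t$, so the effect on $\rho$ is negligible on $[0,2t]$.

\medskip
Let $\rho'$ be the correlation function of $V,W$ for the suspension with roof function $\Phi$ over this chain. We have shown that
\begin{equation}\label{eq:reduce}
(\rho\star G_B)(t)=\int_0^\infty\rho'(t')G_B(t-t')\,dt'+O(H(N)+t^{-q}).
\end{equation}

\begin{prop}\label{prop:mom}
$\E(\Phi^ke^{2a\Phi})\ll M^k$ for $k\in\{0,1,1+\eps\}$.
\end{prop}

\begin{proof}
Since $\Phi\ge M\inf\varphi$, it suffices to treat $k=1+\eps$. Let $\lambda=\ell\wedge N$. The function $x/\log x$ increases on $[e,\infty)$, so $e^{2a\lambda}\ll\lambda^{2\eps}$. Hence
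\[
\E(\lambda^{1+\eps}e^{2a\lambda})\ll1,\qquad \E(e^{2a\lambda}-1)\ll a .
\]
By quasi-independence, these bounds also hold conditionally on $\omega_1,\omega_2,\dots$. With $\lambda_j=\lambda\circ\sigma^j$, we have $\Phi\le\sum_{j<M}\lambda_j$, and so $\Phi^{1+\eps}\le M^\eps\sum_{j<M}\lambda_j^{1+\eps}$. Integrating out $\omega_0,\dots,\omega_{M-1}$ in turn gives
\[
\E(\Phi^{1+\eps}e^{2a\Phi})\ll M^{1+\eps}(1+O(a))^M .
\]
The result follows because $aM\to0$.
\end{proof}

\subsection{Estimates for the resolvent}

Define operators on $L^2(\Xi,p)$ by
\[
(\hR(s)f)(\xi)=\sum_{\xi'}e^{-s\Phi(\xi,\xi')}f(\xi')\,\Gamma(\xi,\xi')p(\xi').
\]
Since $\Phi\le MN$, they depend holomorphically on $s\in\mathbb C$. Fix $\kappa<\alpha_2<\alpha_1<\alpha$, and let
\[
\cR=\{s:|\Re s|\le a,\ |\Im s|\le t^{1/\alpha_1}\}.
\]

\begin{lemma}\label{lem:res}
For large $t$ and $s\in\cR\setminus\{0\}$, the operator $I-\hR(s)$ is invertible, and
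$\|(I-\hR(s))^{-1}\|\ll a^{-1}+|s|^{-1}$.
\end{lemma}

\begin{proof}
Let $c_1>0$ be a small constant, to be chosen in the first case below.

\smallskip\noindent
\textbf{The case $|s|\le c_1/M$.}
Let $Pf=\int f\,dp$ and $Q=\hR(0)-P$. Choose a constant $c_2>0$ with $\Gamma\ge c_2$. The operator $\hR(0)-c_2P$ has a nonnegative kernel whose row and column sums equal $1-c_2$. Hence $Q=(\hR(0)-c_2P)(I-P)$ has norm at most $1-c_2$.

Both $|e^{-s\Phi}-1|^2$ and $|e^{-s\Phi}-1+s\Phi|$ are at most $4|s\Phi|^{1+\eps}e^{2a\Phi}$. Let $E(s)=\hR(s)-\hR(0)$. Bounding its norm by its Hilbert-Schmidt norm and using Proposition~\ref{prop:mom},
\[
\|E(s)\|^2\ll(M|s|)^{1+\eps},\qquad PE(s)1=-s\,\E\Phi+O((M|s|)^{1+\eps}).
\]
For $c_1$ small, $A=(I-Q-E(s))^{-1}$ exists and has bounded norm. Since $Q1=0$ and $PQ=0$,
\[
\vartheta:=1-PA1=-PE(s)1+O(\|E(s)\|^2)=s\,\E\Phi+O((M|s|)^{1+\eps}).
\]
Now $\E\Phi\ge M\inf\varphi$, so $|\vartheta|\gg M|s|$ for $c_1$ small. Thus $I-\hR(s)=A^{-1}-P$ has inverse $A+\vartheta^{-1}APA$, whose norm is $O(|s|^{-1})$.

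\smallskip\noindent
\textbf{The case $|s|>c_1/M$.}
Here $b=\Im s$ satisfies $|b|\ge c_1/(2M)$. By the Lax-Milgram lemma, it suffices to show that $|1-\langle\hR(s)f,f\rangle|>a$ for every unit vector $f$. Suppose that this fails for some $f$. Write $f=(1+h)\zeta$, where $|\zeta|=1$ and $h=|f|-1$. Let subscripts $0,1$ denote evaluation at $\xi_0,\xi_1$. Put
\[
z=e^{-ib\Phi}\zeta_1\bar\zeta_0,\qquad \Delta=|1-\langle\hR(ib)f,f\rangle| .
\]

We have $\E|e^{-ib\Phi}f_1-f_0|^2\le2\Delta$, and so $\E(h_1-h_0)^2\le2\Delta$. Since $\Gamma\ge c_2$, it follows that $\Var h\ll\Delta$. As $|f|_2=1$,
\[
-2\E h=|h|_2^2=2(1-\E|f|)\le2\Var h\ll\Delta .
\]
Also $|z-1|\le|e^{-ib\Phi}f_1-f_0|+|h_0|+|h_1|$, so $\E|z-1|^2\ll\Delta$. Now
\[
\langle\hR(ib)f,f\rangle=\E z+\E\big((z-1)(h_0+h_1)\big)+2\E h+\E(zh_0h_1),
\]
and therefore $|1-\E z|\ll\Delta$.

Next we bound $\Delta$. Let $\Theta=|e^{-(\Re s)\Phi}-1|$. Both $\Theta$ and $\Theta^2$ are at most $a\Phi e^{2a\Phi}$, so both have mean $O(aM)$. Since $\Gamma\ll1$, we have $|h_0h_1|_2\ll|h|_2^2\ll|h|_2$. Hence
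\[
\Delta\le a+\E\big(\Theta(1+h_0)(1+h_1)\big)\ll aM+(aM\Delta)^{1/2}.
\]
This gives $\Delta\ll aM$, and so $|1-\E z|\ll aM$.

We now regard $z$ as a function of $2M$ consecutive coordinates on $(\Sigma,\nu)$. Let $k_0=\lceil2/c_1\rceil$ and $b'=k_0M|b|$, so that $1\le b'\le e^{\sqrt{3M}}$. Let $3M\le k\le6M$. On $k$-periodic points the factors $\zeta$ cancel, and
\[
\textstyle\prod_{j<k}z^{k_0}\circ\sigma^j=e^{-ik_0Mb\varphi'_k}.
\]
Moreover, $\varphi'_k=\varphi_k^{(m)}$ outside a set of $\nu_k$-measure $O(M\nu(\ell>N))=O(M/N)$. By Proposition~\ref{prop:prod} and~\eqref{eq:approxb},
\[
\delta_{3M}(b')\ll aM^3+M/N+M^2b'\theta^m\ll t^{-1}(\log t)^{10}.
\]
But Corollary~\ref{cor:unif} gives $\delta_{3M}(b')\gg M^{-(6+2\alpha_2)}t^{-\alpha_2/\alpha_1}$. Since $\alpha_2<\alpha_1$, this is a contradiction for large $t$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Let $\bar V,\bar W$ be the means of $V,W$. Define
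\begin{gather*}
\widehat V(s)=\int_0^\Phi e^{-s(\Phi-u)}V(u)\,du,\qquad \widehat W(s)=\int_0^\Phi e^{-su}W(u)\,du,\\
\widehat J(s)=\E\iint_{0\le u\le u'<\Phi}e^{-s(u'-u)}V(u)W(u')\,du\,du'.
\end{gather*}
We decompose according to the number of returns to the base and use the Markov property. For $\Re s>0$, the Laplace transform of $\rho'$ then satisfies
\[
\E\Phi\cdot\Big(\hat\rho'(s)+\frac{\bar V\bar W}s\Big)
=\widehat J(s)+\int_\Xi\E(\widehat V(s)\,|\,\xi_1)\;(I-\hR(s))^{-1}\E(\widehat W(s)\,|\,\xi_0)\,dp .
\]
The functions $\widehat J,\widehat V,\widehat W$ are entire. By Proposition~\ref{prop:mom}, for $|\Re s|\le a$,
\[
|\widehat V(s)|_2,\ |\widehat W(s)|_2\ll MN,\qquad|\widehat J(s)|\ll M^2N^2 .
\]
By Lemma~\ref{lem:res}, $\hat\rho'$ extends holomorphically to a neighbourhood of $\cR$, except for at most a simple pole at $0$. Moreover $|\hat\rho'|\ll M^2N^2/a\ll t^4$ on $\partial\cR$. The suspension over the Markov chain is ergodic, so $s\hat\rho'(s)\to0$ as $s\downarrow0$. Hence there is no pole.

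By Fubini's theorem,
\[
\int_0^\infty\rho'(t')G_B(t-t')\,dt'=\frac1{2\pi i}\int_{\Re s=a}e^{st+s^2/(2B^2)}\hat\rho'(s)\,ds .
\]
We replace the right side of $\cR$ by its other three sides. On the part of the new contour where $|\Im s|\ge t^{1/\alpha_1}$, we have $|e^{st}\hat\rho'(s)|\ll N^{\eps/c}t^4$. Since $B\le t^{1/\alpha}$ and $\alpha_1<\alpha$, the Gaussian factor makes this part negligible. The left side of $\cR$ contributes
\[
O(Bt^4e^{-at})=O(t^{1/\alpha+4-\eps/c})=O(t^{-q}).
\]
Together with~\eqref{eq:reduce}, this proves Lemma~\ref{lem:main}. \qed

\section{Lower bounds}
\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. By the uniform boundedness principle, the hypothesis gives
\begin{equation}\label{eq:ubp}
|\rho_{v,w}(t)|\ll\|v\|_{\eta,r_1}\|w\|_{\eta,r_2}\,t^{-q}\quad\text{for $t\ge1$.}
\end{equation}
This extends to complex-valued observables. Fix a smooth function $\psi:\R\to[0,1]$, supported in $(0,1)$ and equal to $1$ on $[\frac14,\frac34]$.

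\subsection{The tails of the roof function}

Let $\ell_*(y)=\inf_{Y_j}\varphi$ for $y\in Y_j$. For $t\ge1$, let
\[
v(y,u)=1_{\{\ell_*(y)\ge4t\}}\,\psi(u/\ell_*(y)),\qquad H_*=|\varphi|_1^{-1}\int_{\{\ell_*\ge4t\}}\ell_*\,d\mu .
\]
The norms $\|v\|_{\eta,r}$ are bounded uniformly in $t$. We have $v\;v\circ F_t=1$ when $\ell_*\ge4t$ and $\frac14\ell_*\le u\le\frac12\ell_*$. Hence $\rho_{v,v}(t)\ge\frac14H_*-H_*^2$. Since $H_*\to0$ as $t\to\infty$, \eqref{eq:ubp} gives $H_*\ll t^{-q}$. As $\ell_*\asymp\varphi$, it follows that $\mu(\varphi>t)\ll t^{-(q+1)}$.

\subsection{The resonance exponent}

We may suppose that $\kappa>0$. Let $0<\alpha<\alpha'<\kappa$, and let $b\to\infty$ along a sequence with $\delta(b)\le b^{-\alpha'}$. Put $n=n(b)$ and $T=b^\alpha$.

We apply Lemma~\ref{lem:livsic} twice. With $m=[n/4]$, it gives $\zeta,z$ such that
\[
\eps:=|1-\E z|\ll n^2b^{-\alpha'}.
\]
With $m'=\lceil2\log b/\log(1/\theta)\rceil$, it gives $\zeta',z'$ such that $|1-\E z'|\ll n^2(b^{-\alpha'}+b^{-1})$. The function $\zeta$ will stay coherent for a long time, while $\zeta'$ has small H\"older norm. Let $\tilde z=e^{ib\varphi}\zeta\,\overline{\zeta\circ\sigma}$, and define $\tilde z'$ in the same way from $\zeta'$. By~\eqref{eq:approxb},
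\begin{equation}\label{eq:ztilde}
|\tilde z-1|_1+|\tilde z'-1|_1\ll b^{-c_3}\quad\text{for some $c_3>0$.}
\end{equation}

\begin{prop}\label{prop:coh}
Define $U(\omega,u)=e^{ibu}\zeta(\omega)$ on $\Sigma^\varphi$. Then
$\sup_{0\le t\le2T}|U\circ F_t-e^{ibt}U|_1\to0$.
\end{prop}

\begin{proof}
If the orbit of $(\omega,u)$ returns to the base $k$ times by time $t$, then
\[
U\circ F_t=e^{ibt}U\,\overline{\textstyle\prod_{j<k}\tilde z\circ\sigma^j}.
\]
Here $k\le J$ for some $J=O(T)$. Since $\varphi$ is integrable, it suffices to show that $\max_{k\le J}|\prod_{j<k}\tilde z\circ\sigma^j-1|\to0$ in $\nu$-probability. As $Jb\theta^m\to0$, we may replace $\tilde z$ by $z$.

Write $z=e^{i\vartheta}$ with $|\vartheta|\le\pi$. Then $\E\vartheta^2\ll\eps$ and $|\E\vartheta|\le|\E\sin\vartheta|+\E|\vartheta|^3\ll\eps$. Let $\vartheta_k=\sum_{j<k}\vartheta\circ\sigma^j$. Since $\vartheta$ depends on at most $n$ consecutive coordinates, \eqref{eq:gap} gives $\Var\vartheta_k\ll kn\eps$. By the Rademacher-Menshov maximal inequality~\cite{Serfling70},
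\[
\E\max_{k\le J}|\vartheta_k-k\E\vartheta|^2\ll Jn\eps(\log J)^2 .
\]
Both this quantity and $J|\E\vartheta|$ tend to zero, because $\alpha<\alpha'$.
\end{proof}

\begin{prop}\label{prop:lip}
After multiplying $\zeta$ by a constant of modulus one, there is a function $f:Y\to\mathbb C$ with $|f|\le1$, $|f-\zeta|_1\to0$, and Lipschitz constant $O(b^{K_1})$. The constant $K_1$ depends only on $\theta$ and the Lipschitz constant of $F$.
\end{prop}

\begin{proof}
Let $X=\zeta'\bar\zeta$. Then $X\,\overline{X\circ\sigma}=\tilde z'\,\overline{\tilde z}$, so $|X\circ\sigma^{2m}-X|_1\to0$ by~\eqref{eq:ztilde}. The functions $X$ and $X\circ\sigma^{2m}$ depend on the coordinates in $[-m,m)$ and $[m,3m)$ respectively. By quasi-independence, $\iint|X(\omega)-X(\omega')|\,d\nu\,d\nu\to0$. So after multiplying $\zeta$ by a value of $X$, we have $|\zeta'-\zeta|_1\to0$.

The function $\zeta'\circ\sigma^{m'}$ depends only on $\omega_0,\dots,\omega_{2m'-1}$. Hence
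\[
f=e^{-ib\varphi_{m'}}\;\zeta'\circ\sigma^{m'}\prod_{j<m'}1_{\{\ell(\omega_j)\le b\}}
\]
is a function on $Y$. Outside a set of measure at most $m'\nu(\ell>b)\to0$, it equals $\zeta'\,\overline{\prod_{j<m'}\tilde z'\circ\sigma^j}$. By~\eqref{eq:ztilde}, $|f-\zeta'|_1\to0$.

Let $L\ge1$ be a Lipschitz constant for $F$. If $s(y,y')<2m'$, then $d(y,y')\ge L^{-2m'}$ by~(F3). Otherwise, \eqref{eq:R} gives $|f(y)-f(y')|\ll b^2m'L^{m'}d(y,y')$. So $f$ has Lipschitz constant $O(b^2m'L^{2m'})$, as required.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:lower}]
Let $\psi_0(y,u)=\psi(u/\inf\varphi)$, and define
\[
v(y,u)=\psi_0(y,u)\,e^{ibu}f(y).
\]
Since $f$ is bounded, its $\eta$-H\"older constant is $O(b^{K_1\eta})$. Along orbits, $v$ is smooth with $k$th derivative $O(b^k)$. Hence $\|v\|_{\eta,r}\ll b^{r+K_1\eta}$. By the Riemann-Lebesgue lemma, $\int v\,d\mu^\varphi\to0$. By Propositions~\ref{prop:coh} and~\ref{prop:lip},
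\[
\rho_{\bar v,v}(t)=e^{ibt}\int\psi_0\;\psi_0\circ F_t\,d\mu^\varphi+o(1),\quad\text{uniformly in $t\in[0,2T]$.}
\]
By the mean ergodic theorem, the average of the last integral over $t\in[T,2T]$ tends to $(\int\psi_0\,d\mu^\varphi)^2>0$. So $|\rho_{\bar v,v}(t)|\gg1$ for some $t\in[T,2T]$. Now~\eqref{eq:ubp} gives
\[
1\ll b^{r_1+r_2+2K_1\eta-\alpha q}.
\]
Thus $\alpha q\le r_1+r_2+2K_1\eta$ for every $\alpha<\kappa$. This proves the theorem with $K=2K_1$.
\end{proof}

\section{Bounds on the resonance exponent}
\label{sec:kappa}

\subsection{Proof of Theorem~\ref{thm:criteria}}

\begin{prop}\label{prop:inf}
Suppose that $\kappa=\infty$. Let $\bA_0\subset\bA$ be finite and let $\alpha>0$. Then there are arbitrarily large $b$ such that $|e^{ib\cL(\wx)}-1|\le b^{-\alpha}$ for all words $\wx$ in $\bA_0$ of length at most $\alpha\log b$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:insert} to $b\varphi$, with $n=n(b)$ and $m=\lceil K\log b\rceil$. Here $K\ge\alpha$ is chosen so that $\theta^K\le e^{-\alpha-2}$. This gives the bound $b^{O(1)}\delta(b)^{1/2}+O(nb^{-\alpha-1})$. Since $\kappa=\infty$, this is at most $b^{-\alpha}$ for arbitrarily large $b$.
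\end{proof}

For parts~(a)--(c), we suppose that $\kappa=\infty$ and derive a contradiction. We take $b$ as in Proposition~\ref{prop:inf}, with $\alpha$ as large as we wish.

\paragraph{Part (a)}
For the two periods $\cL_1,\cL_2$, we have $b\cL_1=2\pi k_1+O(b^{-\alpha})$ and $b\cL_2=2\pi k_2+O(b^{-\alpha})$, with integers $k_1,k_2\asymp b$. Hence $|k_2\cL_1/\cL_2-k_1|\ll k_2^{-\alpha}$. As $\alpha$ is arbitrary, $\cL_1/\cL_2$ is not Diophantine.

\paragraph{Part (b)}
Let $\eps_N=\cL(\wx_N)-N\cL(j)-\cL_*$. Since the gaps are bounded, there is a constant $c>0$ and there are $N,N'=O(\log b)$ in the sequence such that $c\le b|\eps_N|\le1$ and $b|\eps_{N'}|\le c/2$. So $c/2\le b|\eps_N-\eps_{N'}|\le2$. But for large $\alpha$, the number $b(\eps_N-\eps_{N'})$ lies within $O(b^{-\alpha}\log b)$ of $2\pi\Z$. This is impossible.

\paragraph{Part (c)}
Let $\bar F:\bar Y\to\bar Y$ be the quotient map, and let $\bar\varphi$ be the quotient roof function from~\cite[Section~6.1]{BBM}. Identify points of $\bar Y$ with their itineraries. For some $\theta_1\in(0,1)$, the function $\bar\varphi$ is Lipschitz on each partition element for the metric $\theta_1^{s(y,y')}$, and so it extends to $\bA^\N$. Condition~(H) makes it continuously cohomologous to $\varphi$, so it has the same periods.

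Let $Z_0$ be any finite subsystem, with alphabet $\bA_0$. Fix $j\in\bA_0$ and define the bounded Lipschitz function
\[
\chi_1(y)=\sum_{k\ge1}\big(\bar\varphi(j^ky)-\bar\varphi(j^\infty)\big),\qquad y\in\bar Y.
\]
Let $y=y_0y_1\cdots\in Z_0$. Comparing the two periods below term by term,
\[
\bar\varphi(y)+\chi_1(y)-\chi_1(\bar Fy)=\cL(j^my_0\cdots y_m)-\cL(j^my_1\cdots y_m)+O(\theta_1^m).
\]
Take $m=[\frac13\alpha\log b]$ and $\zeta=e^{-ib\chi_1}$. Then $|\zeta|=1$, and $\zeta$ has Lipschitz constant $O(b)$. The operator $M_b\zeta=e^{ib\bar\varphi}\zeta\circ\bar F$ satisfies
\[
\sup_{Z_0}|M_b^k\zeta-\zeta|\le k\sup_{Z_0}|M_b\zeta-\zeta|\ll k(b^{-\alpha}+b\theta_1^m).
\]
For $k=O(\log b)$, this is smaller than any prescribed negative power of $b$ once $\alpha$ is large. So there are approximate eigenfunctions on $Z_0$ in the sense of~\cite[Definition~2.3]{BBM}. Since $Z_0$ is arbitrary, this contradicts~(c).

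\paragraph{Part (d)}
Let $n=n(b)$ and $m=[n/4]$. Define $D^{(m)}$ like $D$, with $\varphi^{(m)}$ in place of $\varphi$. By~\eqref{eq:approx} and the bound on the terms of $D$, the mean of $|D-D^{(m)}|\wedge1$ is $O(m\theta^m)$. Let $\wx=\omega_{-2m}\cdots\omega_{-1}$ and $\wy=\omega_0\cdots\omega_{2m-1}$, and define $\wx',\wy'$ from $\omega'$ in the same way. By~\eqref{eq:S}, for every word $\wc$ of length $n$,
\[
D^{(m)}=\cL^{(m)}(\wc\wx\wy)-\cL^{(m)}(\wc\wx\wy')-\cL^{(m)}(\wc\wx'\wy)+\cL^{(m)}(\wc\wx'\wy').
\]
Averaging over $\wc$, and using quasi-independence and~\eqref{eq:L2},
\[
\iint|e^{ibD}-1|^2\,d\nu\,d\nu\ll\delta(b)+nb\theta^m .
\]
Suppose that $0<\alpha<\alpha'<\kappa$. Choose $b_k\ge2^k$ with $\delta(b_k)\le b_k^{-\alpha'}$. By the Borel-Cantelli lemma, almost surely
\[
\dist(D,2\pi b_k^{-1}\Z)\le2b_k^{-1-\alpha/2}\quad\text{for all large $k$.}
\]
In a bounded interval, the $k$th condition defines $O(b_k)$ intervals of length $O(b_k^{-1-\alpha/2})$. So the distribution of $D$ is carried by a set of Hausdorff dimension at most $2/(2+\alpha)$. Hence $\alpha\le2(1-d_0)/d_0$. This completes the proof. \qed

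\subsection{Proof of Theorem~\ref{thm:family}}

By nondegeneracy, there are finitely many words $\wx$ such that $\|\psi\|=\max_\wx|\cL_\psi(\wx)|$ is a norm on $V$. We apply Lemma~\ref{lem:insert} to these words, with $m=\lceil2\log n/\log(1/\theta)\rceil$. For $\|\psi\|\le1$ and large $n$, it gives
\[
\|\psi\|\le2\max_\wx|e^{i\cL_\psi(\wx)}-1|\le n^K\delta_n[\psi]^{1/2}+\tfrac12\|\psi\|,
\]
where $K$ is a constant. By Proposition~\ref{prop:prod}(a), $\delta_n[\psi-\psi']\le2\delta_n[\psi]+2\delta_n[\psi']$. Therefore
\begin{equation}\label{eq:sep}
\|\psi-\psi'\|\le1\quad\Longrightarrow\quad\|\psi-\psi'\|\ll n^K(\delta_n[\psi]+\delta_n[\psi'])^{1/2}.
\end{equation}

Fix $R>1$, put $B_n=e^{\sqrt n}$, and let
\[
\Omega_n=\{\psi\in V:\ B_n/(2R)\le\|\psi\|\le RB_n,\ \ \delta_n[\psi]\le(B_n/2)^{-\alpha}\}.
\]
If $n(b)=n$, then $B_n/2\le b\le B_n$. So if $\kappa(\psi)>\alpha$ and $R^{-1}\le\|\psi\|\le R$, then the ray through $\psi$ meets $\Omega_n$ for infinitely many $n$.

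Cover $\Omega_n$ by $O(B_n^k)$ subsets of diameter at most $1$. By~\eqref{eq:sep}, each of them has diameter $O(n^KB_n^{-\alpha/2})$. Their radial projections to the unit sphere therefore have diameter $O(n^KB_n^{-1-\alpha/2})$. Now
\[
\sum_nB_n^k\big(n^KB_n^{-1-\alpha/2}\big)^{d_1}<\infty\quad\text{for all $d_1>2k/(2+\alpha)$.}
\]
So the directions that meet infinitely many $\Omega_n$ form a set of Hausdorff dimension at most $2k/(2+\alpha)$. Taking the union over integers $R$ proves the first statement.

If $\alpha>2/(k-1)$, then the cone has dimension less than $k$, and so it has measure zero. This proves the second statement when $\psi_0$ has the same periods as some element of $V$. Otherwise, $V\oplus\R\psi_0$ is nondegenerate of dimension $k+1$. Its exceptional set lies in a cone of measure zero, and by Fubini's theorem such a cone meets $\psi_0+V$ in a null set. \qed

\part{Mixing rates for nonuniformly hyperbolic flows}

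We now apply Part~I to flows on an ambient space. Section~\ref{sec:NUH} treats a single flow, and Section~\ref{sec:time} treats its time changes.

\section{Nonuniformly hyperbolic flows without condition~(H)}
\label{sec:NUH}

Let $T_t:M\to M$ be a H\"older nonuniformly hyperbolic flow in the sense of~\cite[Sections~7.1 and~7.2]{BBM}. We recall the properties that we use.
\begin{itemize}
\item $(M,d)$ is a bounded metric space, and for some $\eta\in(0,1]$ we have $d(T_tx,T_tx')\ll d(x,x')^\eta$ for $t$ in bounded subsets of $[0,\infty)$.
\item There is a Poincar\'e map $fx=T_{h(x)}x$ on a set $X\subset M$, where $h\in C^\eta(X)$ and $\inf h>0$.
\item There is an induced map $F=f^\tau:Y\to Y$ as in Remark~\ref{rmk:BBM}, with $\tau$ integrable and constant on partition elements.
\item By~\cite[(7.6)]{BBM}, $d(f^ky,f^ky')\ll d_*(y,y')$ for $y,y'\in Y_j$ and $0\le k<\tau(y)$.
\end{itemize}
Let $h_k=\sum_{j<k}h\circ f^j$ and $\varphi=h_\tau$. The map $\pi(y,u)=T_uy$ is a semiconjugacy from $F_t$ to $T_t$, and correlations on $M$ are taken with respect to $\mu_M=\pi_*\mu^\varphi$. As in~\cite{BBM}, $C^{0,\eta}(M)$ consists of the bounded functions that are uniformly $\eta$-H\"older along orbits.

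\begin{prop}\label{prop:lift}
Equip $Y$ with the metric $d_1=d_*^{\eta^2}$. Then $F_t$ is a Gibbs-Markov suspension, and $v\circ\pi\in\cH^{1,\eta}$ for all $v\in C^\eta(M)\cap C^{0,\eta}(M)$.
\end{prop}

\begin{proof}
Let $y,y'\in Y_j$. Since $\tau\ll\varphi$,
\begin{equation}\label{eq:hk}
|h_k(y)-h_k(y')|\ll\varphi(y)\,d_*(y,y')^\eta\quad\text{for $0\le k\le\tau(y)$.}
\end{equation}
Taking $k=\tau(y)$ gives~\eqref{eq:R}. Next, let $u<\varphi(y)\wedge\varphi(y')$. Write $u=h_k(y)+u_0$ with $k<\tau(y)$ and $0\le u_0\le|h|_\infty$, and put $u'=h_k(y')+u_0$. Then
\[
d(T_uy,T_{u'}y')=d(T_{u_0}f^ky,T_{u_0}f^ky')\ll d_*(y,y')^\eta,
\]
and $|u-u'|$ is bounded by~\eqref{eq:hk}. Hence
\begin{equation}\label{eq:lift}
|v(T_uy)-v(T_uy')|\ll\varphi(y)\,d_1(y,y').
\end{equation}
Regularity along orbits is preserved by $\pi$.
\end{proof}

Combining this with Theorem~\ref{thm:upper} gives the next result. In view of Theorem~\ref{thm:criteria}(c), it extends~\cite[Corollary~8.1(b)]{BBM}.

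\begin{cor}\label{cor:NUH}
Suppose that $\mu(\varphi>t)=O(t^{-\beta})$ for some $\beta>1$, and that $\kappa<\infty$. Let $v,w\in C^\eta(M)\cap C^{0,\eta}(M)$ be uniformly $C^{r_1}$ and $C^{r_2}$ along orbits, where $r_1+r_2>\kappa(\beta-1)$. Then $\rho_{v,w}(t)=O(t^{-(\beta-1)})$.
\end{cor}

The corollary also holds for the dynamically H\"older flows and observables of~\cite[Section~7.3]{BBM}. In that setting, \eqref{eq:hk} and~\eqref{eq:lift} follow directly from parts~(a) and~(b) of~\cite[Definition~7.6]{BBM}.

\section{Time changes and H\"older observables}
\label{sec:time}

Suppose in addition that $M$ is a compact manifold and that $(t,x)\mapsto T_tx$ is locally H\"older. Then every H\"older function on $M$ lies in $C^\eta(M)\cap C^{0,\eta}(M)$ for some $\eta$. For a positive function $\varsigma\in C^1(M)$, let $T_t^\varsigma$ be the flow that follows the orbits of $T_t$ with speed $1/\varsigma$. It preserves the probability measure proportional to $\varsigma\,d\mu_M$.

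We use prevalence in the sense of~\cite{HSY92}. A Borel subset of a complete metric linear space is \emph{shy} if some compactly supported probability measure vanishes on all of its translates. Countable unions of shy sets are shy, and the complement of a shy set is dense.

\begin{thm}\label{thm:time}
Suppose that $\mu(\varphi>t)=O(t^{-\beta})$ for some $\beta>1$, and that $\mu_M$ is not carried by a single closed orbit. Let $1\le r\le\infty$. For every positive $\varsigma\in C^r(M)$ outside a shy set, the flow $T_t^\varsigma$ satisfies
\[
\rho_{v,w}(t)=O(t^{-(\beta-1)})\quad\text{for all H\"older $v,w:M\to\R$.}
\]
\end{thm}

\begin{proof}
For $\varsigma\in C^r(M)$, define $\varphi^\varsigma(y)=\int_0^{\varphi(y)}\varsigma(T_uy)\,du$. This is linear in $\varsigma$. Take $\eta$ small enough that $C^1(M)\subset C^{0,\eta}(M)$. By~\eqref{eq:hk} and~\eqref{eq:lift},
\[
|\varphi^\varsigma(y)-\varphi^\varsigma(y')|\ll\varphi(y)^2d_1(y,y')\quad\text{for $y,y'\in Y_j$.}
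\]
Since $x\wedge1\le x^{1/2}$, the function $\varphi^\varsigma$ is admissible for the metric $d_1^{1/2}$.

Suppose that $\varsigma>0$. Then $\varphi^\varsigma\asymp\varphi$, and $T_t^\varsigma$ is a factor of the Gibbs-Markov suspension with roof function $\varphi^\varsigma$. Points at the same height over $y,y'\in Y_j$ in this suspension project to $T_uy$ and $T_{u'}y'$, where $|u-u'|\ll\varphi(y)^2d_1(y,y')$ by~\eqref{eq:lift}. Together with Proposition~\ref{prop:lift}, this shows that each H\"older observable lifts to $\cH^{\eta',\eta'}$ for some $\eta'>0$. By Theorem~\ref{thm:upper}, it therefore suffices to show that $\{\varsigma:\kappa(\varphi^\varsigma)>0\}$ is shy.

The map $\Pi$ extends continuously to a map $\Sigma\to M$, with $T_{\varphi(\omega)}\Pi\omega=\Pi\sigma\omega$. So each word $\wx$ determines a closed orbit of $T_t$, and the period of $\wx$ for $\varphi^\varsigma$ is the integral of $\varsigma$ along this orbit for time $\cL(\wx)$. Periodic points are dense in $\Sigma$. If only finitely many closed orbits arose in this way, their union would carry $\mu_M$, and by ergodicity so would one of them. Hence there are infinitely many.

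Given $k\ge2$, choose $k$ of these orbits. Choose $k$ smooth functions, each equal to $1$ on one of the chosen orbits and to $0$ on the others, and let $V$ be their span. Then $\{\varphi^\varsigma:\varsigma\in V\}$ is nondegenerate of dimension $k$. The set
\[
\{\varsigma\in C^r(M):\kappa(\varphi^\varsigma)>2/(k-1)\}
\]
is Borel, because $\delta_n[b\varphi^\varsigma]$ is continuous in $(b,\varsigma)$. By Theorem~\ref{thm:family}, it meets every translate of $V$ in a Lebesgue null set, so it is shy. Taking the union over $k$ completes the proof.
\end{proof}

\end{document}
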